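\documentclass{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\e}{\mathrm{e}}
\newcommand{\up}[2]{{^{#1}\!{#2}}}
\newcommand{\interval}[2]{\mathopen{]}#1, #2\mathclose{[}}

\title{Steinberg subgroups of root graded groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide for which crystallographic root systems of rank at least \(2\) every root graded group contains an image of the integral Steinberg group, i.e. when the definitions of Shi and Wiedemann agree. The answer is all types except \(\mathsf C_\ell\), where we find the obstruction and a universal counterexample. We also compute squares of Weyl elements in abstract groups of rank \(2\) and extend the Borel--Tits theorem on split subgroups to reductive group schemes over rings.
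\end{abstract}

\section{Introduction}

Fix a reduced irreducible crystallographic root system \(\Phi\) of rank at least \(2\). We regard \(\mathsf B_2\) as \(\mathsf C_2\), and in the simply laced case all roots are considered long. For linearly independent roots put
\[
\interval\alpha\beta = \Phi \cap \{ i\alpha + j\beta \mid i, j \in \mathbb Z_{>0} \}.
\]
Our conventions are \(\up gh = ghg^{-1}\) and \([g, h] = ghg^{-1}h^{-1}\).

A \textit{\(\Phi\)-grading} on a group \(G\) is a family of subgroups \(U_\alpha \leq G\), \(\alpha \in \Phi\), with the following properties.
\begin{itemize}
\item If \(\alpha\) and \(\beta\) are linearly independent, then \([U_\alpha, U_\beta] \leq \langle U_\gamma \mid \gamma \in \interval\alpha\beta \rangle\).
\item If \(\gamma_1, \ldots, \gamma_k\) are the roots of a planar sector of angle less than \(\pi\), listed in angular order, then the product map \(U_{\gamma_1} \times \ldots \times U_{\gamma_k} \to G\) is injective.
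\item Every root \(\alpha\) has an \textit{\(\alpha\)-Weyl triple}, i.e. a triple \((a, b, c) \in U_\alpha \times U_{-\alpha} \times U_\alpha\) whose product \(w = abc\) satisfies \(\up w{U_\beta} = U_{s_\alpha(\beta)}\) for all \(\beta \in \Phi\).
\end{itemize}
Such a product \(w\) is an \textit{\(\alpha\)-Weyl element}, and the triple is \textit{balanced} if \(a = c\). Wiedemann's crystallographic root gradings \cite{wiedemann} satisfy these axioms, see \cite[lemma 2.4.17]{wiedemann} or \cite[lemma 1]{revisited} for the second one.

The basic example is the Steinberg group \(\St(\Phi, \mathbb Z)\) with its root elements \(x_\alpha(n)\) and the Weyl elements \(w_\alpha(1) = x_\alpha(1)\, x_{-\alpha}(-1)\, x_\alpha(1)\). Let us say that a \(\Phi\)-grading on \(G\) is \textit{of Shi type} if there is a homomorphism \(\St(\Phi, \mathbb Z) \to G\) sending every \(x_\alpha(1)\) into \(U_\alpha\) and every \(w_\alpha(1)\) to an \(\alpha\)-Weyl element. An axiom of this kind was a part of the original definition of root graded groups by Shi \cite{shi}, and Zhang \cite{zhang} kept it for \(\mathsf C_3\). It is modeled on the split simple subalgebra in a root graded Lie algebra. Wiedemann dropped this axiom and deduced from his coordinatization theorem that it is redundant for simply laced root systems \cite[preface]{wiedemann}. In rank at least \(3\) the other types can also be approached through the coordinatization theorems of \cite{revisited, wiedemann}. For \(\mathsf C_2\) and \(\mathsf G_2\) the available structure results need additional hypotheses, see e.g. \cite{muhl-weiss}, and to our knowledge the question has been open.

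We answer it for all \(\Phi\), without using any coordinatization.
\begin{itemize}
\item If \(\Phi\) is not of type \(\mathsf C_\ell\), then every \(\Phi\)-grading is of Shi type. Moreover, arbitrary Weyl triples for the simple roots come from a unique homomorphism \(\St(\Phi, \mathbb Z) \to G\) (theorem \ref{steinberg}).
\item A \(\mathsf C_\ell\)-grading is of Shi type if and only if it has a balanced Weyl triple for a long root. This holds if the long root subgroups are uniquely \(2\)-divisible (theorem \ref{halves}).
\item For every \(\ell \geq 2\) there is a \(\mathsf C_\ell\)-graded group of integral affine transformations that is not of Shi type. Its Steinberg group maps to every \(\mathsf C_\ell\)-graded group (theorem \ref{theta}).
\end{itemize}

The main step is a formula for the action of \(w^2\) on root subgroups (theorem \ref{squares}). For abstract root graded groups such a formula was known in the simply laced case and in rank at least \(3\) \cite[5.4.15, 7.6.15, 9.5.13, 10.5.5]{wiedemann}. Voronetsky \cite[theorem 6]{weyl} proved it for isotropic reductive groups, solving a problem from \cite{gvozdevsky}. The abstract cases \(\mathsf C_2\) and \(\mathsf G_2\) are new. All our results depend on the crystallographic form of the commutator relations, cf. the examples in \cite[\S 7]{revisited}.

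Borel and Tits \cite[th\'eor\`eme 7.2]{borel-tits} proved that a reductive group over a field contains a split subgroup with the same maximal split torus, whose roots are the non-multipliable relative roots. See \cite[theorem C.2.30]{cgp} for pseudo-reductive groups. Theorem \ref{steinberg} is the analogue of this result for abstract groups. In the last section we deduce from it a version over arbitrary commutative rings (theorem \ref{schemes}).

\section{Weyl triples}

If \((a, b, c)\) is an \(\alpha\)-Weyl triple with the product \(w\), then \((c^{-1}, b^{-1}, a^{-1})\) is an \(\alpha\)-Weyl triple with the product \(w^{-1}\), and
\begin{equation} \label{rotate}
(\up wc, a, b), \qquad (b, c, w^{-1} a w)
\end{equation}
are \((-\alpha)\)-Weyl triples with the product \(w\). A \(\Phi\)-grading restricts to a grading by any closed root subsystem.

Let \(\Sigma\) be a set of roots in a planar sector of angle less than \(\pi\) such that \(\interval\gamma\delta \subseteq \Sigma\) for all distinct \(\gamma, \delta \in \Sigma\). The root subgroup of an extreme root of \(\Sigma\) normalizes the group generated by the remaining ones. By induction, every element of \(\langle U_\gamma \mid \gamma \in \Sigma \rangle\) is a unique product of its \textit{components} in angular order. The components at the two extreme roots are group homomorphisms, and they do not depend on the direction of the order.

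We call \((\alpha, \beta)\) a \textit{basic pair} if these roots are not orthogonal and form a base of \(\Phi \cap (\mathbb R\alpha + \mathbb R\beta)\). Every root \(\alpha\) occurs in such a pair. Let \(N(\alpha, \beta)\) be generated by all \(U_{i\beta + j\alpha}\) with \(i > 0\). This group is normalized by \(U_{\pm\alpha}\), and its extreme roots are \(\beta\) and \(s_\alpha(\beta)\). The group \(U_{-\alpha}\) centralizes \(U_\beta\), the group \(U_\alpha\) centralizes \(U_{s_\alpha(\beta)}\), and conjugation by \(U_\alpha\) preserves \(\beta\)-components.

The next lemma is standard in the theory of Moufang polygons \cite[chapter 6]{tits-weiss}.

\begin{lemma} \label{basic}
Let \((\alpha, \beta)\) be a basic pair and \((a, b, c)\) be an \(\alpha\)-Weyl triple with the product \(w\). Then
\[
\up ax = \up w{\bigl( \up{c^{-1}}x \bigr)}
\]
for all \(x \in U_\beta\). In particular, the \(s_\alpha(\beta)\)-component of \(\up ax\) is \(\up wx\).
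\end{lemma}
\begin{proof}
We have \(a = w c^{-1} b^{-1}\), and \(b\) commutes with \(x\). The \(\beta\)-component of \(\up{c^{-1}}x\) is \(x\), and \(w\) reverses the order of the root subgroups in \(N(\alpha, \beta)\).
\end{proof}

The second claim below is due to Loos and Neher \cite[proposition 5.20]{loos-neher}, and for \(\mathsf A_2\) the third one is \cite[5.4.9]{wiedemann}. We include the short proofs.

\begin{lemma} \label{unique}
Let \((\alpha, \beta)\) be a basic pair.
\begin{enumerate}
\item If \(u \in U_\alpha\) normalizes \(U_\beta\), then \(u = 1\).
\item An \(\alpha\)-Weyl triple is determined by its middle entry, and also by its first entry.
\item The group \(U_\alpha\) is abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a \(\beta\)-Weyl triple with the first entry \(x\) and the product \(v\), and let \(\gamma = s_\beta(\alpha) \neq \alpha\). By lemma \ref{basic}, the \(\gamma\)-component of \(\up xu \in N(\beta, \alpha)\) is \(\up vu\) for all \(u \in U_\alpha\).

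If \(u\) normalizes \(U_\beta\), then \([u, x]\) lies both in \(U_\beta\) and in \(\langle U_\xi \mid \xi \in \interval\alpha\beta \rangle\), so it is trivial. Hence \(\up xu = u\) and \(\up vu = 1\).

Let \((a, b, c)\) and \((a', b, c')\) be \(\alpha\)-Weyl triples with the products \(w\) and \(w'\). The element \(h = w^{-1} w'\) normalizes all root subgroups, and \(h = u_- u_+\) for
\[
u_- = w^{-1} a' a^{-1} w \in U_{-\alpha}, \qquad u_+ = c^{-1} c' \in U_\alpha.
\]
Then \(u_+ = u_-^{-1} h\) normalizes \(U_\beta\), so \(u_+ = 1\). Now \(u_- = h\) normalizes \(U_{-\beta}\), so \(u_- = 1\). The claim about the first entry follows by (\ref{rotate}).

Finally, let \(N_2\) be generated by all \(U_{i\alpha + j\beta}\) with \(i \geq 2\). This group is normalized by \(x\), and its elements have trivial \(\gamma\)-components. For \(u \in U_\alpha\) and \(y \in U_\gamma\) we have \(\up yu = gu\) with \(g \in N_2\). Since \(x\) commutes with \(y\), we get \(\up y{(\up xu)} = \up xg\, \up xu\). The \(\gamma\)-components of the two sides are \(\up y{(\up vu)}\) and \(\up vu\). So \(U_\gamma = \up v{U_\alpha}\) is abelian.
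\end{proof}

For linearly independent roots \(\alpha\) and \(\delta\) let \(N_k\) be generated by all \(U_{i\delta + j\alpha}\) with integers \(i \geq k\) and \(j\). The \textit{string module}
\[
M(\alpha, \delta) = N_1 / N_2 = \bigoplus_j U_{\delta + j\alpha}
\]
is an abelian group with an action of \(\langle U_\alpha, U_{-\alpha} \rangle\), and we write it additively. An element of \(U_{\pm\alpha}\) changes a vector from a given summand only by terms lying further in the direction \(\pm\alpha\).

\begin{lemma} \label{two-string}
Suppose that the \(\alpha\)-string through \(\delta\) is \(\{\delta, \delta + \alpha\}\). Let \((a, b, c)\) be an \(\alpha\)-Weyl triple with the product \(w\). Then \(ax = cx = x + wx\) in \(M(\alpha, \delta)\) for all \(x \in U_\delta\), and conjugation by \(w^2\) inverts \(U_\delta\) and \(U_{\delta + \alpha}\).
\end{lemma}
\begin{proof}
The vector \(x\) is fixed by \(U_{-\alpha}\), so \(cx = b^{-1} w x\) by (\ref{rotate}). Thus the \((\delta + \alpha)\)-component of \(cx\) is \(wx\), i.e. \(cx = x + wx\) and \(c^{-1} x = x - wx\). It follows that \(ax = w c^{-1} b^{-1} x = wx - w^2 x\). The \(\delta\)-component of \(ax\) is \(x\), so \(w^2 x = -x\). The same holds on \(U_{\delta + \alpha} = \up w{U_\delta}\).
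\end{proof}

\section{Squares of Weyl elements}

A root is called \textit{exceptional} if \(\Phi\) is of type \(\mathsf C_\ell\) and the root is long. Every other long root lies in a closed subsystem of type \(\mathsf A_2\).

\begin{theorem} \label{squares}
Let \(G\) be a \(\Phi\)-graded group. Each root subgroup \(U_\delta\) has an automorphism \(\iota\) with the following properties. It is trivial unless \(\delta\) is exceptional, \(\iota^2 = 1\), and these automorphisms commute with conjugation by Weyl elements. If \((a, b, c)\) is an \(\alpha\)-Weyl triple with the product \(w\), then
\[
b = \up wa, \qquad c = \iota(a),
\]
and for all \(u \in U_\delta\)
\[
\up{w^2}u =
\begin{cases}
u, & \langle \delta, \alpha^\vee \rangle = 0, \\
u^{-1}, & \langle \delta, \alpha^\vee \rangle \text{ is odd}, \\
\iota(u), & \langle \delta, \alpha^\vee \rangle = \pm 2.
\end{cases}
\]
In particular, all Weyl triples for non-exceptional roots are balanced.
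\end{theorem}
\begin{proof}
Let first \(\alpha\) be long and \(\delta \neq \pm\alpha\). If \(\delta \perp \alpha\), then the vectors \(i\delta \pm j\alpha\) with \(i, j > 0\) are too long to be roots, so \(U_{\pm\alpha}\) centralize \(U_\delta\). Otherwise \(\langle \delta, \alpha^\vee \rangle = \pm 1\), the \(\alpha\)-string through \(\delta\) has two elements, and \(w^2\) inverts \(U_\delta\) by lemma \ref{two-string}.

If moreover \(\alpha\) is not exceptional, pass to a closed subsystem of type \(\mathsf A_2\) with a base \((\alpha, \beta)\). There \(N(\alpha, \beta) = M(\alpha, \beta)\). By lemma \ref{two-string}, the elements \(a\) and \(c\) act equally on this module, and \(w^2\) acts by \(-1\). Hence \(\up{w^2}u\) and \(u\) also act equally for \(u \in U_\alpha\). Lemma \ref{unique} implies that \(a = c\) and that \(w^2\) centralizes \(U_\alpha\). By symmetry it centralizes \(U_{-\alpha}\).

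Now let \(\alpha\) be short. Take a long root \(\alpha'\) not orthogonal to \(\alpha\) and the square \(t\) of an \(\alpha'\)-Weyl element. Since \(t\) inverts \(U_{\pm\alpha}\), conjugation by \(t\) gives the Weyl triple \((a^{-1}, b^{-1}, c^{-1})\). But \((c^{-1}, b^{-1}, a^{-1})\) is a Weyl triple too, so by lemma \ref{unique}
\[
a = c, \qquad \up tw = w^{-1}.
\]
If \(\delta\) is not exceptional, then we already know that \(t\) acts on \(U_\delta\) and \(U_{s_\alpha(\delta)}\) by the signs from the statement. Since \(\langle \alpha, \alpha'^\vee \rangle = \pm 1\), the product of these two signs is \(\varepsilon = (-1)^{\langle \delta, \alpha^\vee \rangle}\). Thus \(\up{w^{-1}}u = \up{twt^{-1}}u = (\up wu)^\varepsilon\) for \(u \in U_\delta\), as required.

If \(\delta\) is exceptional and orthogonal to \(\alpha\), then \(U_{\pm\alpha}\) centralize \(U_\delta\). If it is exceptional and not orthogonal to \(\alpha\), we take \(\alpha' = \delta\). Then \(s_\alpha(\delta) \perp \delta\), so \(t\) centralizes \(\up wu\) for \(u \in U_\delta\). Together with \(tw = w^{-1} t\) this gives
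\begin{equation} \label{iota}
\up tu = \up{w^2}u.
\end{equation}
The left hand side does not depend on \(\alpha\) and \(w\), and the right hand side does not depend on the \(\delta\)-Weyl element. We denote this common value by \(\iota(u)\). Inverses and conjugates of Weyl elements by Weyl elements are again Weyl, so \(\iota^2 = 1\) and \(\iota\) commutes with such conjugations. This proves the formula for \(\up{w^2}u\) in all cases.

Next we check that \(c = \iota(a)\) for exceptional \(\alpha\). Let \((\alpha, \beta)\) be a basic pair, \(x \in U_\beta\), and \(y = \up wx\). The subgroup \(U_{\alpha + 2\beta}\) is central in \(N(\alpha, \beta) = U_\beta\, U_{\alpha + 2\beta}\, U_{\alpha + \beta}\), and it commutes with \(U_{\pm\alpha}\). Lemma \ref{basic} applied to the inverse triple shows that \(\up{c^{-1}}x = x z y^{-1}\) for some \(z \in U_{\alpha + 2\beta}\). Since \(c\) commutes with \(y\) and \(z\), we get \(\up cx = x z^{-1} y\). On the other hand, \(\up ax = \up w{(x z y^{-1})} = y z x\) by lemma \ref{basic}, so
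\[
\up{\iota(a)}x = \up{w^2}{\bigl( \up a{(x^{-1})} \bigr)} = \up{w^2}{(x^{-1} z^{-1} y^{-1})} = x z^{-1} y.
\]
Hence \(c = \iota(a)\) by lemma \ref{unique}. Finally, for any \(\alpha\) the first triple in (\ref{rotate}) gives \(b = \iota(\up wc) = \up wa\).
\end{proof}

The theorem also applies to the non-ultrashort roots of a \(\mathsf{BC}_\ell\)-graded group, since they form a closed subsystem of type \(\mathsf C_\ell\). The proof of (\ref{iota}) works without changes for \(u \in U_{\delta / 2}\). So the squares of Weyl elements for all non-ultrashort roots not orthogonal to \(\delta\) induce one and the same involution on \(U_{\delta / 2}\).

\section{Steinberg subgroups}

Let \(G\) be a \(\Phi\)-graded group and \(\Delta\) be a base of \(\Phi\). For each \(\alpha \in \Delta\) choose an \(\alpha\)-Weyl triple, and denote its first entry by \(a_\alpha\) and its product by \(w_\alpha\). The \textit{class} of an element \(u \in U_\gamma\) is the set \([u] = \{ u^{\pm 1}, \iota(u)^{\pm 1} \}\) labeled by \(\gamma\). By theorem \ref{squares}, Weyl elements permute the classes and their squares act trivially. Inverting the chosen triple and conjugating it by \(w_\alpha^2\), we see that every element of \([a_\alpha]\) is the first entry of a Weyl triple with the product \(w_\alpha^{\pm 1}\). This triple is unique by lemma \ref{unique}.

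The following calculation parallels the determination of structure constants in \cite[XXIII, \S 3]{sga3}. There the commutator maps are homogeneous with respect to a torus. We have no torus, and use the squares of Weyl elements instead.

\begin{lemma} \label{rank-two}
Let \(\alpha, \beta \in \Delta\) be adjacent and \(\beta\) be not shorter than \(\alpha\). Put
\[
a = a_\alpha, \quad w = w_\alpha, \quad x = a_\beta, \quad v = w_\beta, \quad y = \up va, \quad z = \up{w^{-1}}x.
\]
\begin{enumerate}
\item If \(\alpha\) and \(\beta\) span \(\mathsf A_2\), then \([a^{-1}, x] = y = z\).
\item If they span \(\mathsf C_2\), then \(\up wy = y^{-1}\) and
\[
[a^{-1}, x] = y z, \qquad [a^{-1}, \iota(x)] = y\, \iota(z), \qquad [a^{-1}, y] = z\, \iota(z).
\]
\item If they span \(\mathsf G_2\), then for \(p = \up wy\) and \(q = \up vz\) we have
\begin{align*}
[a^{-1}, x] &= y p z q^2, & [a^{-1}, p] &= z^3, \\
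[a^{-1}, y^{-1}] &= p^{-2} z^{-3} q^{-3}, & [x, z] &= q.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
The triple for \(\alpha\) is balanced. By lemma \ref{basic}, the \((\alpha + \beta)\)-component of \(\up xa = a\, [a^{-1}, x]\) is \(y\), and the \(s_\alpha(\beta)\)-component of \(\up{a^{-1}}x\) is \(z\). This proves the first claim. In the module \(M = M(\alpha, \beta)\) the same lemma gives
\begin{equation} \label{flip}
a x = w (a^{-1} x).
\end{equation}

In the second case \(M = N(\alpha, \beta)\) and \(a^{-1} x = x + y + z\). So the \((\alpha + \beta)\)-component of \(ax\) is \(-y\). Since \(wz = x\) and \(wx = w^2 z = \iota(z)\), the identity (\ref{flip}) means that
\[
wy = -y, \qquad ax = x - y + \iota(z).
\]
Applying \(a^{-1}\) to the last equality, we get \(a^{-1} y = y + z + \iota(z)\). Conjugating it by \(v^2\), we get \(a^{-1} \iota(x) = \iota(x) + y + \iota(z)\).

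In the third case \(M = N(\alpha, \beta) / U_{3\alpha + 2\beta}\). Write \(a^{-1} x = x + y + p' + z\) with \(p' \in U_{2\alpha + \beta}\). Conjugation by \(v^2\) turns this into \(ax = x - y + p' - z\), so \(p' = wy = p\) by (\ref{flip}). Let \(d = [a^{-1}, p] \in U_{3\alpha + \beta}\). Applying \(a^{-1}\) to the formula for \(ax\), we get
\begin{equation} \label{string}
a^{-1} y = y + 2p + d \quad \text{in } M.
\end{equation}

It remains to find \(d\) and the element \(r \in U_{3\alpha + 2\beta}\) defined by \([a^{-1}, x] = ypzr\). We calculate in \(N(\beta, \alpha)\), where \(U_{3\alpha + \beta}\) and \(U_{3\alpha + 2\beta}\) are central. The element \(v\) swaps these two subgroups, and \(v^2\) inverts them. Also, \(v\) commutes with \(p\), so \([y, p] = \up v{[a, p]} = \up v{d^{-1}}\). Lemma \ref{two-string} gives \([x, z] = q\). We have
\[
\up xa = a y p z r, \qquad \up{x^{-1}}a = a y^{-1} p^{-1} z^{-1} r,
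\]
where the second formula is the conjugate of the first one by \(w^2\). Conjugate the second formula by \(x\). Since \(x\) commutes with \(y\), \(p\), and \(r\), we obtain \(1 = [y, p]\, r^2 q^{-1}\), i.e.
\begin{equation} \label{first}
\up v{d^{-1}} = q r^{-2}.
\end{equation}
Lemma \ref{basic} for the balanced \(\beta\)-Weyl triple states that \(\up xa = \up v{(\up{x^{-1}}a)}\). This means that \(a y p z r = y a p^{-1} q^{-1}\, \up vr\), or
\begin{equation} \label{second}
[a^{-1}, y^{-1}] = p^{-2}\, (\up vr\, z^{-1})\, (q r)^{-1}.
\end{equation}
By (\ref{string}) the image of the left hand side in \(M\) is \(-2p - d\). Therefore \(d^{-1} = \up vr\, z^{-1}\) and \(\up v{d^{-1}} = r^{-1} q^{-1}\). Comparing with (\ref{first}), we find \(r = q^2\). Then \(\up vr = z^{-2}\) and \(d = z^3\), and (\ref{second}) becomes the remaining formula.
\end{proof}

\begin{lemma} \label{classes}
There is a unique family of classes \(A_\gamma \subseteq U_\gamma\), \(\gamma \in \Phi\), such that \(A_\alpha = [a_\alpha]\) and \(\up{w_\alpha}{A_\gamma} = A_{s_\alpha(\gamma)}\) for all \(\alpha \in \Delta\) and \(\gamma \in \Phi\).
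\end{lemma}
\begin{proof}
Let \(\alpha, \beta \in \Delta\) be distinct, \(m\) be the order of \(s_\alpha s_\beta\), and \(n = \cdots w_\alpha w_\beta\) be the alternating product of \(m - 1\) factors. The corresponding element of the Weyl group \(W\) maps \(\alpha\) to a root \(\alpha' \in \{\alpha, \beta\}\). We claim that
\begin{equation} \label{move}
\up n{[a_\alpha]} = [a_{\alpha'}].
\end{equation}
For \(m = 3\) this is the equality \(y = z\) from lemma \ref{rank-two}. For even \(m\) it suffices to check that the middle factor of \(n\) fixes the class obtained from \([a_\alpha]\) by the factors to the right of it. This class belongs to a root orthogonal to the root of the middle factor. So the corresponding root subgroups commute, unless both roots are short and \(m = 4\). In that case we use \(\up wy = y^{-1}\).

By (\ref{move}) we have \(\up n{w_\alpha} = w_{\alpha'}^{\pm 1}\). Hence the permutations of the set of all classes induced by the elements \(w_\alpha\) satisfy the Coxeter relations, and \(W\) acts on this set. It remains to show that \(\sigma [a_\alpha] = [a_{\alpha'}]\) whenever \(\sigma \in W\) maps a simple root \(\alpha\) to a simple root \(\alpha'\).

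We use the usual induction on the length of \(\sigma \neq 1\). Choose \(\beta \in \Delta\) with \(\sigma(\beta) < 0\), so \(\beta \neq \alpha\). Write \(\sigma = \sigma' \rho\), where \(\rho \in \langle s_\alpha, s_\beta \rangle\) and the roots \(\sigma'(\alpha)\), \(\sigma'(\beta)\) are positive. Then \(\rho \neq 1\) and \(\sigma'\) is shorter than \(\sigma\). Since \(\sigma'(\rho(\alpha))\) is simple, \(\rho(\alpha) \in \{\alpha, \beta\}\). So \(\rho\) is the alternating product considered above, and we apply (\ref{move}) and the induction hypothesis.
\end{proof}

\begin{lemma} \label{closed}
The subgroups \(C_\gamma = \langle A_\gamma \rangle\) satisfy
\[
[C_\gamma, C_\delta] \leq \langle C_\xi \mid \xi \in \interval\gamma\delta \rangle
\]
for all linearly independent roots \(\gamma\) and \(\delta\).
\end{lemma}
\begin{proof}
Denote the right hand side by \(C\). By induction on the angle between the roots, both \(C_\gamma\) and \(C_\delta\) normalize \(C\). So we only have to check that their generators commute modulo \(C\). Using the action of \(W\), we can assume that \(\gamma\) and \(\delta\) are positive roots in the span of two simple roots \(\alpha\), \(\beta\), and that one of them is simple \cite[VI, \S 1.7]{bourbaki}. Let \(\beta\) be not shorter than \(\alpha\). The only such pairs with \(\interval\gamma\delta \neq \varnothing\) are
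\begin{itemize}
\item \(\{\alpha, \beta\}\) for \(\mathsf A_2\), \(\mathsf C_2\), and \(\mathsf G_2\);
\item \(\{\alpha, \alpha + \beta\}\) for \(\mathsf C_2\) and \(\mathsf G_2\);
\item \(\{\alpha, 2\alpha + \beta\}\) and \(\{\beta, 3\alpha + \beta\}\) for \(\mathsf G_2\).
\end{itemize}
All of them are covered by lemma \ref{rank-two}, because the elements \(y\), \(z\), \(p\), \(q\) lie in the classes \(A_\xi\).
\end{proof}

For a \(\Phi\)-graded group \(G^0\) let \(\St(G^0)\) be the group generated by its root subgroups \(U^0_\gamma\) subject only to their multiplication tables and to the commutator relations for linearly independent roots. If \(G^0\) is the simply connected Chevalley group over \(\mathbb Z\), then \(\St(G^0) = \St(\Phi, \mathbb Z)\). The next lemma spares us any discussion of the signs of structure constants.

\begin{lemma} \label{compare}
Let \(G\) and \(G^0\) be \(\Phi\)-graded groups with chosen Weyl triples for the simple roots. Suppose that each \(U^0_\gamma\) is generated by its class from lemma \ref{classes} and that one of the following holds.
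\begin{itemize}
\item All chosen triples in both groups are balanced, and all \(U^0_\gamma\) are infinite cyclic.
\item \(U^0_\gamma\) is free abelian of rank \(2\) for exceptional \(\gamma\) and of rank \(1\) for the other roots.
\end{itemize}
Then there is a homomorphism \(\St(G^0) \to G\) mapping each \(U^0_\gamma\) into \(U_\gamma\) and the chosen triples to the chosen triples.
\end{lemma}
\begin{proof}
The group \(G \times G^0\) is graded by the subgroups \(U_\gamma \times U^0_\gamma\), and the pairs of chosen triples are its Weyl triples. Consider the corresponding subgroups \(C_\gamma \leq U_\gamma \times U^0_\gamma\). They contain the entries of these triples by theorem \ref{squares}. Each \(C_\gamma\) is abelian, it maps onto \(U^0_\gamma\), and it is generated by as many elements as the rank of \(U^0_\gamma\). Hence the projection \(C_\gamma \to U^0_\gamma\) is an isomorphism.

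By lemma \ref{closed}, the commutator of elements of \(C_\gamma\) and \(C_\delta\) is a product of elements of the groups \(C_\xi\), \(\xi \in \interval\gamma\delta\), in angular order. These factors are determined by their projections to \(G^0\). Thus the maps \(U^0_\gamma \cong C_\gamma \to U_\gamma\) preserve the defining relations of \(\St(G^0)\).
\end{proof}

\begin{theorem} \label{steinberg}
Let \(G\) be a \(\Phi\)-graded group and \((a_\alpha, b_\alpha, c_\alpha)\) be \(\alpha\)-Weyl triples for \(\alpha \in \Delta\). If \(\Phi\) is of type \(\mathsf C_\ell\), assume that the triple for the long simple root is balanced. Then there is a unique homomorphism \(\St(\Phi, \mathbb Z) \to G\) such that
\[
x_\alpha(1) \mapsto a_\alpha, \qquad x_{-\alpha}(-1) \mapsto b_\alpha \qquad (\alpha \in \Delta).
\]
For every \(\gamma \in \Phi\) it sends \(x_\gamma(1)\) into \(U_\gamma\) and \(w_\gamma(1)\) to a \(\gamma\)-Weyl element. In particular, all \(\Phi\)-gradings are of Shi type for \(\Phi \neq \mathsf C_\ell\), and a \(\mathsf C_\ell\)-grading is of Shi type if and only if some long root has a balanced Weyl triple.
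\end{theorem}
\begin{proof}
All chosen triples are balanced by theorem \ref{squares}. Apply lemma \ref{compare} to the simply connected Chevalley group over \(\mathbb Z\) with the triples \((x_\alpha(1), x_{-\alpha}(-1), x_\alpha(1))\). In \(\St(\Phi, \mathbb Z)\) the elements \(x_\gamma(1)\) and \(w_\gamma(1)\) are conjugate to \(x_\alpha(1)^{\pm 1}\) and \(w_\alpha(1)^{\pm 1}\), for some \(\alpha \in \Delta\), by products of the \(w_\beta(1)\) with \(\beta \in \Delta\). This gives the uniqueness and the claim about \(w_\gamma(1)\). Finally, a balanced triple for one long root can be moved to any other long root by Weyl elements, and a grading of Shi type has balanced triples by definition.
\end{proof}

\section{Groups graded by \(\mathsf C_\ell\)}

In this section \(\Phi\) is of type \(\mathsf C_\ell\) with \(\ell \geq 2\).

\begin{theorem} \label{halves}
If the long root subgroups of a \(\mathsf C_\ell\)-graded group are uniquely \(2\)-divisible, then the grading is of Shi type.
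\end{theorem}
\begin{proof}
Let \((a, b, c)\) be an \(\alpha\)-Weyl triple with the product \(w\) for a long root \(\alpha\). Take \(g \in U_\alpha\) with \(g^2 = a\) and put
\[
a' = g\, \iota(g), \qquad b' = \up w{a'}, \qquad w' = a' b' a'.
\]
The elements \(a'\), \(b'\), and \(w'\) commute with \(w^2\). By theorem \ref{steinberg} it suffices to show that \(w'\) acts on all root subgroups in the same way as \(w\).

Let \((\alpha, \beta)\) be a basic pair. Since \(w^2\) acts on \(M(\alpha, \beta)\) by \(-1\), the elements \(u\) and \(\iota(u)\) act equally on this module for all \(u \in U_\alpha\). So \(a'\) acts as \(a\) and as \(c\), \(b'\) acts as \(\up wa = b\), and \(w'\) acts as \(w\). For \(x\) from \(U_\beta\) or \(U_{\alpha + \beta}\) this means that \(\up{w'}x = \up wx\, z\) with \(z \in U_{\alpha + 2\beta}\). Conjugating by \(w^2\), we get \((\up{w'}x)^{-1} = (\up wx)^{-1} z\). Hence \(z^2 = 1\) and \(z = 1\).

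Every root \(\delta \neq \pm\alpha\) either occurs in this way or is orthogonal to \(\alpha\). Thus \(w^{-1} w'\) centralizes \(U_\delta\) for all \(\delta \neq \pm\alpha\). These subgroups generate a group containing \(U_{\pm\alpha}\). Indeed, choose a basic pair \((\beta', \alpha')\) with \(s_{\beta'}(\alpha') = \pm\alpha\). By lemma \ref{basic}, every element of \(U_{\pm\alpha}\) is a component of an element of \(\up{U_{\beta'}}{U_{\alpha'}}\), and the other two components belong to \(\alpha'\) and \(\alpha' + \beta'\).
\end{proof}

Let us construct the counterexample. The roots are \(2\e_i\) and \(\e_i + \e_j\), where \(i, j \in \{\pm 1, \ldots, \pm\ell\}\), \(j \neq \pm i\), and \(\e_{-i} = -\e_i\). Let \(V = \mathbb Z^{2\ell}\) be the standard module of \(\Sp(2\ell, \mathbb Z)\) with the basis vectors \(\varepsilon_i\) of weights \(\e_i\). Inside \(V \rtimes \Sp(2\ell, \mathbb Z)\) consider the subgroups
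\begin{align*}
U_{\e_i + \e_j} &= \bigl\{ \bigl( 0, x_{\e_i + \e_j}(t) \bigr) \mid t \in \mathbb Z \bigr\}, \\
U_{2\e_i} &= \bigl\{ y_i(k, s) = \bigl( k \varepsilon_i, x_{2\e_i}(s) \bigr) \mid k, s \in \mathbb Z,\ k \equiv s \bmod 2 \bigr\},
\end{align*}
and let \(\Gamma_\ell\) be the group generated by them. The parity condition is the one from the classical affine action of the symplectic group on theta characteristics \cite{igusa}. In the language of \cite{wiedemann}, it describes an abelian Jordan module over \(\mathbb Z\).

\begin{theorem} \label{theta}
The group \(\Gamma_\ell\) is \(\mathsf C_\ell\)-graded, and this grading is not of Shi type. There are Weyl triples for the simple roots in \(\Gamma_\ell\) with the following property. For any \(\mathsf C_\ell\)-graded group \(G\) with chosen Weyl triples for the simple roots there is a homomorphism \(\St(\Gamma_\ell) \to G\) preserving root subgroups and the chosen triples.
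\end{theorem}
\begin{proof}
The only non-trivial commutators involving long root subgroups are
\begin{align*}
\bigl[ x_{\e_j - \e_i}(t), y_i(k, s) \bigr] &= x_{\e_i + \e_j}(\pm st)\, y_j(\pm kt, \pm st^2), \\
\bigl[ x_{\e_j - \e_i}(t), x_{\e_i + \e_j}(t') \bigr] &= y_j(0, \pm 2tt').
\end{align*}
The right hand sides satisfy the parity condition, so the first axiom holds. In a product over a planar sector the linear part determines all parameters \(s\) and \(t\). The sector contains at most two long roots. If these are \(2\e_i\) and \(2\e_j\), then the linear parts of all factors act on \(\mathbb Z \varepsilon_i + \mathbb Z \varepsilon_j\) by matrices of one unitriangular shape. So the translation part determines the parameters \(k\), and the second axiom holds.

The standard Weyl elements of \(\Sp(2\ell, \mathbb Z)\) are signed permutation matrices, so they permute our root subgroups. For short roots this gives the required Weyl triples. For the root \(2\e_i\) let \((\xi, \eta)\) be the coordinates at \(\varepsilon_i\) and \(\varepsilon_{-i}\), and put
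\begin{align*}
a(\xi, \eta) &= (\xi + \eta + 1, \eta), \\
b(\xi, \eta) &= (\xi, \eta - \xi - 1), \\
c(\xi, \eta) &= (\xi + \eta - 1, \eta).
\end{align*}
Then \(a, c \in U_{2\e_i}\), \(b \in U_{-2\e_i}\), and \(abc\) is the linear map \((\xi, \eta) \mapsto (\eta, -\xi)\). So \((a, b, c)\) is a Weyl triple and \(\Gamma_\ell\) is graded.

The square of \(abc\) acts on \(U_{2\e_i}\) by \(\iota(y_i(k, s)) = y_i(-k, s)\). Let \(y_i(k, s)\) be the first entry of any Weyl triple. The linear parts of its entries form a Weyl triple in \(\Sp(2\ell, \mathbb Z)\), so \(s = \pm 1\) and \(k\) is odd. By theorem \ref{squares} the last entry is \(y_i(-k, s)\). Hence no Weyl triple for a long root is balanced, and the grading is not of Shi type.

Finally, \(a\) and \(c = \iota(a)\) form a basis of \(U_{2\e_i} \cong \mathbb Z^2\). So lemma \ref{compare} applies to \(G^0 = \Gamma_\ell\) with the triples constructed above.
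\end{proof}

\section{Split subgroups of reductive group schemes}

Let \(K\) be a non-zero commutative unital ring and \(G\) be an isotropic reductive group scheme over \(K\) in the sense of \cite[\S 2]{weyl}. That is, \(G\) is given together with group subschemes \(L\) and \(U_\alpha\) that fppf locally come from a Chevalley--Demazure group scheme and an irreducible Tits index. Assume that the relative root system has rank at least \(2\), and let \(\Phi\) be the set of relative roots \(\alpha\) such that \(2\alpha\) is not a root. We use the following facts.
\begin{itemize}
\item For \(\alpha \in \Phi\) the group scheme \(U_\alpha\) is the vector group scheme of a finitely generated projective \(K\)-module. The root subgroups satisfy the first two axioms of a grading over every \(K\)-algebra, and the product map \(U^- \times L \times U^+ \to G\) is an open embedding. There is a split torus \(T \leq L\) of the same rank as \(\Phi\), the system \(\Phi\) embeds into its character group, and \(T\) acts on \(U_\alpha\) by the character \(\alpha\) \cite[\S 2 and theorem 1]{weyl}.
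\item Weyl elements in \(G(K)\) normalize \(T\) and permute the root subgroups as schemes. They exist Zariski locally on \(\Spec(K)\) \cite[theorem 5]{weyl}.
\item For \(\alpha \in \Phi\) the square of an \(\alpha\)-Weyl element centralizes \(U_\alpha\) \cite[theorem 6]{weyl}.
\end{itemize}
Let \(H\) be the simply connected Chevalley--Demazure group scheme of type \(\Phi\) over \(K\).

\begin{theorem} \label{schemes}
Let \((a_\alpha, b_\alpha, c_\alpha)\) be Weyl triples in \(G(K)\) for the simple roots of \(\Phi\). Then there is a unique homomorphism of group schemes \(f \colon H \to G\) such that
\[
f(x_\alpha(\lambda)) = \lambda a_\alpha, \qquad f(x_{-\alpha}(-\lambda)) = \lambda b_\alpha \qquad (\alpha \in \Delta).
\]
It maps root subgroups into root subgroups and the standard maximal torus onto \(T\), and its kernel is central. In particular, such homomorphisms exist Zariski locally on \(\Spec(K)\).
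\end{theorem}
\begin{proof}
The uniqueness holds because the root subgroups for \(\pm\Delta\) generate \(H\). The group \(G(K)\) is \(\Phi\)-graded with trivial \(\iota\), so all triples are balanced and theorem \ref{steinberg} applies. Let \(a_\gamma \in U_\gamma(K)\) be the image of \(x_\gamma(1)\) for \(\gamma \in \Phi\).

Take linearly independent roots \(\gamma\) and \(\delta\). The \((i\gamma + j\delta)\)-component of \([\lambda a_\gamma, \mu a_\delta]\) is a polynomial in \(\lambda\) and \(\mu\). Conjugation by the universal point of \(T\) shows that this polynomial equals \(\lambda^i \mu^j\) times its value at \(\lambda = \mu = 1\). Hence \(x_\gamma(\lambda) \mapsto \lambda a_\gamma\) defines homomorphisms \(\St(\Phi, R) \to G(R)\), natural in the \(K\)-algebra \(R\).

Let \(w\) be the image of \(w_\gamma(1)\). For \(\lambda \in R^*\) choose fppf locally a point \(\tau\) of \(T\) with \(\gamma(\tau) = \lambda\). Then \(w_\gamma(\lambda) = x_\gamma(\lambda)\, x_{-\gamma}(-\lambda^{-1})\, x_\gamma(\lambda)\) maps to \(\up \tau w\), and \(h_\gamma(\lambda) = w_\gamma(\lambda)\, w_\gamma(1)^{-1}\) maps to \(\tau\, (\up w\tau)^{-1}\). The last expression lies in \(T\) and is multiplicative in \(\tau\). So all Steinberg symbols \(h_\gamma(\lambda\mu)\, h_\gamma(\lambda)^{-1} h_\gamma(\mu)^{-1}\) have trivial images. For a local ring \(R\) the map \(\St(\Phi, R) \to H(R)\) is surjective \cite{abe}, and its kernel is generated by the symbols \cite[theorem 2.13]{stein}. The functors involved commute with filtered colimits, so \(H\) is the Zariski sheafification of the quotient of \(\St(\Phi, {-})\) by the symbols. This gives \(f\), and the standard maximal torus \(T'\) of \(H\) maps into \(T\).

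The elements \(a_\gamma\) are non-zero in all fibers, since they are entries of Weyl triples. So \(f\) is injective on root subgroups. Over an algebraically closed field the points of its kernel form a proper normal subgroup, hence a central one. Therefore the kernel is contained in the big cell of \(H\). Since \(U^- \times L \times U^+ \to G\) is injective, the kernel lies in \(T'\). All roots are trivial on it, so it is central. Finally, \(T' \to T\) is a homomorphism of tori of the same rank with a finite kernel, so it is surjective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abe}
E.~Abe.
Chevalley groups over local rings.
\textit{T\^ohoku Math. J.}, 21:474--494, 1969.

\bibitem{borel-tits}
A.~Borel and J.~Tits.
Groupes r\'eductifs.
\textit{Publ. Math. IH\'ES}, 27:55--150, 1965.

\bibitem{bourbaki}
N.~Bourbaki.
\textit{Groupes et alg\`ebres de Lie, chapitres IV--VI}.
Hermann, 1968.

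\bibitem{cgp}
B.~Conrad, O.~Gabber, and G.~Prasad.
\textit{Pseudo-reductive groups}.
Cambridge University Press, second edition, 2015.

\bibitem{sga3}
M.~Demazure and A.~Grothendieck.
\textit{Sch\'emas en groupes (SGA 3)}.
Lecture Notes in Math. 151--153. Springer, 1970.

\bibitem{gvozdevsky}
P.~Gvozdevsky.
Abstract isomorphisms of isotropic root graded groups over rings.
arXiv:2505.04749, 2025.

\bibitem{igusa}
J.~Igusa.
\textit{Theta functions}.
Springer, 1972.

\bibitem{loos-neher}
O.~Loos and E.~Neher.
\textit{Steinberg groups for Jordan pairs}.
Birkh\"auser, 2019.

\bibitem{muhl-weiss}
B.~M\"uhlherr and R.~M. Weiss.
Root graded groups of rank 2.
\textit{J. Comb. Algebra}, 3(2):189--214, 2019.

\bibitem{shi}
Z.~Shi.
Groups graded by finite root systems.
\textit{T\^ohoku Math. J.}, 45:89--108, 1993.

\bibitem{stein}
M.~R. Stein.
Surjective stability in dimension 0 for \(K_2\) and related functors.
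\textit{Trans. Amer. Math. Soc.}, 178:165--191, 1973.

\bibitem{tits-weiss}
J.~Tits and R.~M. Weiss.
\textit{Moufang polygons}.
Springer, 2002.

\bibitem{revisited}
E.~Voronetsky.
Root graded groups revisited.
arXiv:2406.03558, 2024.

\bibitem{weyl}
E.~Voronetsky.
Weyl elements in isotropic reductive groups.
arXiv:2601.14419, 2026.

\bibitem{wiedemann}
T.~Wiedemann.
Root graded groups.
arXiv:2404.02042, 2024.

\bibitem{zhang}
Z.~Zhang.
PhD thesis, University of California, San Diego, 2014.

\end{thebibliography}

\end{document}
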